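\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}

\begin{document}
\title{Unfolding Three Families through Metrics of Holonomy $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The seven-dimensional spaces that engineer a $\mathbf 5$ or a $\mathbf{10}$ of $SU_5$ in M-theory are known to unfold, as families of ALE spaces, into spaces that engineer $SU_3\times SU_2$. We construct unfoldings that also carry metrics of holonomy $G_2$, defined right up to the points supporting chiral matter and converging as those points merge. The construction is local and works for every ADE type. Each point carries $n$ copies of its representation, for any odd $n\ge3$. In particular, a single point of type $E_8$ unfolds into $35$ points with three net families.
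\end{abstract}

\section{Introduction}

In M-theory on a space of holonomy $G_2$, a three-dimensional locus of ADE singularities carries a gauge field. Chiral matter sits at isolated points where the singularity is enhanced \cite{AW}; we call these points \emph{tips}. The local models are families of ALE spaces whose periods $\zeta(x)$ vary over $\R^3$. Bourjaily \cite{B} observed that adding a constant to $\zeta$ breaks the gauge group and splits one tip into several. He worked this out for the $\mathbf 5$ and the $\mathbf{10}$ of $SU_5$, and asked for the analogue with $E_8$ and three families.

The group theory is by now well understood. Bourjaily and Espahbodi \cite{BE} classified the matter at one tip and found that $E_8\to E_6\times SU_2$ gives two families and a mirror. General linear unfoldings were studied in \cite{B3}. Pantev and Wijnholt \cite{PW} identified $\zeta$ with a harmonic Higgs field and conjectured that the corresponding fibrations have holonomy $G_2$; see also \cite{BCHS}.

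Much less is known about the metric, on which supersymmetry depends. Barbosa \cite{Bar} constructed closed $G_2$-structures on ALE fibrations. Joyce and Karigiannis \cite{JK} and Majewski \cite{Maj} obtain special holonomy, but only from Higgs fields without zeros, and hence without tips. Published metrics on the cones of \cite{AW} cover special cases such as the cone over $\mathbb{CP}^3$ (see \cite{ABS}). We know of none for the $\mathbf{10}$ of $SU_5$, and none for an unfolded geometry.

The difficulty is one of scale. At distance $r$ from a simple zero of $\zeta$ the shrinking cycles have size $r^{1/2}\gg r$, so the fibres do not vary slowly. At a zero of order $n\ge3$ they have size $r^{n/2}\ll r$, and the approximation improves towards the tip. For Calabi--Yau singularities this mechanism is due to Hein and Naber and to Sz\'ekelyhidi \cite{Sz}. We will arrange for every zero to keep a high order throughout an unfolding, and prove the following.

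\begin{theorem}
Let $\widehat G$ be of type ADE. Let $G$ be obtained by deleting one node of its diagram, and $H$ by deleting further nodes. Let $n\ge3$ be odd. There are spaces $X_s$, $0\le s\le s_0$, fibred over $\R^3$ by ALE spaces of type $\widehat G$, and torsion-free $G_2$-structures $\Phi_s$ on the unit region $\U_1\subset X_s$ defined in section \ref{poly}, with these properties.
\begin{enumerate}
\item[(a)] $X_0$ has a singular locus of type $G$ and one tip, of type $\widehat G$.
\item[(b)] For $s>0$, $X_s$ has a singular locus of type $H$. It has exactly one tip for each line spanned, modulo the roots of $H$, by a root outside $G$. There the rank increases by one.
\item[(c)] At every tip, the period of each vanishing positive root outside $G$ has local degree $n$.
\item[(d)] $\U_1$ contains all the tips. Away from them $\Phi_s$ is a smooth orbifold structure with holonomy exactly $G_2$. The tips are at finite distance, with tangent cones $\R^3\times\C^2/\Gamma$ of the enhanced type.
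\item[(e)] As $s\to0$ the tips merge, and $\Phi_s\to\Phi_0$ on compact subsets of the smooth part of $\U_1\subset X_0$.
\end{enumerate}
\end{theorem}

The spaces $X_s$ are pulled back from linear unfoldings like those of \cite{B} by a map of degree $n$. The degree counts net chiral multiplets \cite{B3,PW}, so the smallest case $n=3$ gives three copies of the matter.

In section \ref{eng} we build the spaces and closed $G_2$-structures with small torsion. In section \ref{tors} we show how to remove the torsion, uniformly in $s$. In section \ref{unf} we apply this to the unified and unfolded geometries and read off the examples.

\section{Geometrical Engineering with Degenerate Zeros}\label{eng}

\subsection{The ADE Fibres}

Let $\mathfrak t$ be the Cartan subalgebra of $\widehat G$. Kronheimer \cite{Kr} attaches to each $\zeta\in\mathfrak t\otimes\R^3$ a hyper-K\"ahler quotient $K_\zeta$ of a flat vector space, whose points we call $y$. We normalize so that the K\"ahler form $\omega_i$ has period $\alpha(\zeta_i)$ over the root $\alpha$. The orbifold points of $K_\zeta$ correspond to the roots with $\alpha(\zeta)=0$. If $b\in\mathfrak t$ is killed by those roots, there is an anti-self-dual $L^2$ harmonic form $\beta_b$ with periods $\alpha(b)$, and $\int\beta_b\wedge\beta_{b'}=-\langle b,b'\rangle$.

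Let $\rho$ be the \emph{regularity radius}: the largest scale at which $K_\zeta$ is close, near the given point, to a ball in a flat orbifold. We smooth it without changing its order of magnitude. Kronheimer's classification and the bubbling theory of Einstein four-manifolds \cite{bub} give the following.

\begin{quote}
(K) Rescale a sequence of pointed fibres so that $\rho=1$ at the base point. A subsequence converges to a Kronheimer space or a flat cone, smoothly away from finitely many points where smaller cycles collapse. The cycles of the limit come from roots with $|\alpha(\zeta)|^{1/2}$ of the chosen scale, modulo smaller ones. Near the collapsed points and at infinity, $\rho$ is comparable to the distance. Moreover $\mathrm{Vol}\{\rho\le R\}\lesssim R^4$.
\end{quote}

The fibres are Ricci-flat with Euclidean volume growth. Hence their Green's functions are $O(\mathrm{dist}^{-2})$ with gradient $O(\mathrm{dist}^{-3})$, and functions obey the Hardy inequality $\|u/\rho\|_2\lesssim\|du\|_2$, all uniformly in $\zeta$.

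Let $\h\subset\mathfrak t$ be the subspace killed by the roots of $H$. From now on only roots that are nonzero on $\h$ are counted. Let $\varpi\in\h$ be the fundamental coweight of the first deleted node, and choose a generic $\sigma\in\h\cap\varpi^\perp$. A root is \emph{charged} if $\alpha(\varpi)\ne0$, and \emph{neutral} otherwise. Let $\lambda_1>\dots>\lambda_J$ be the values of $-\alpha(\sigma)/\alpha(\varpi)$ on charged roots. By genericity, charged roots with the same value are proportional on $\h$, and $\alpha(\sigma)\neq0$ for neutral roots. When $s=0$ we read $G$ for $H$, so that $\h=\R\varpi$.

\subsection{Engineering a Harmonic Unfolding}\label{poly}

With $e=(0,0,1)$, a linear unfolding is $\zeta=\varpi x+s\sigma e$. We will replace $x$ by the gradient of the following polynomial.

\begin{lemma}\label{Lf}
For arbitrarily large odd $M$ there is a harmonic polynomial $f$ of degree $M+1$ with
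\begin{equation}\label{H}
|\nabla f(x)-\lambda_je|\approx|x-je|^n(1+|x|)^{M-n},\qquad j=1,\dots,J,
\end{equation}
and such that $\nabla f$ has local degree $n$ at each $je$.
\end{lemma}

\begin{proof}
Put $w=x_1+ix_2$, $z=x_3$, $\jz=(1+z^2)^{1/2}$ and $P=\prod_j(z-j)$. Choose a polynomial $U(z)$ with $U(j)=\lambda_j$ and $U'=-qP^{n-1}$, where $q>0$. This is possible because the integrals of $qP^{n-1}$ over the intervals $[j,j+1]$ fill a dense convex cone in the open positive orthant, and hence all of it. The degree $M$ of $U$ is odd. We can raise it by adding a small high even power to $q$ and readjusting.

Let $T$ be an even polynomial of degree $M-n$ with simple real zeros and $T(0)=1$. With $v=w/\jz$ and $\tilde P=P/\jz^J$, define
\begin{align*}
A&=\jz^M\Big[v^n\big(T(v)-1\big)+v\prod_{k=1}^{(n-1)/2}\big(v^2-k^2a^2\tilde P^2\big)\Big],\\
B&=\int_0^zU+N_0\,w^{n+2}z\jz^{M-n-2},\qquad
f_*=\mathrm{Re}\Big(B-\frac ib\int_0^wA\,dw\Big).
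\end{align*}
Here $A$ and $B$ are real polynomials in $(w,z)$ of degrees $M$ and $M+1$. We choose $N_0$ large, then $a$ small, then $b$ small.

For each $z$, $A$ has $M$ real zeros $w$. There are $M-n$ outer ones, with $v$ near the zeros of $T$. There are $n$ inner ones, with $v/(a\tilde P)$ near $0,\pm1,\dots,\pm\frac{n-1}2$. In these variables the zeros are simple, uniformly up to $z=j$ and $z=\pm\infty$.

The equations $\partial_1f_*=\partial_2f_*=0$ read $A=-ib\,\partial_wB$, so their solutions are small perturbations of these zeros. On each of them, $\partial_3f_*$ tends as $b\to0$ to the $z$-derivative of $B$ along the corresponding zero of $A$. On the outer ones the second term of $B$ dominates, and $|\partial_3f_*-\lambda_j|\ge\jz^M$. On the inner ones,
\[
\partial_3f_*-\lambda_j=U-\lambda_j+O\big(N_0a|\tilde P|^{n+1}\jz^M\big),
\qquad |U-\lambda_j|\approx|z-j|^n\jz^{M-n}.
\]
Thus $\nabla f_*=\lambda_je$ only at $je$. These bounds are scale invariant at $z=j$ and at infinity, and the coefficients of $w^n$ in $A(w,j)$ and of $w^M$ in $A$ are nonzero. So the leading homogeneous parts of $\nabla f_*-\lambda_je$, at $je$ and at infinity, vanish only at the origin. This proves \eqref{H} for $f_*$. Each inner solution is a saddle in $w$ along which $\partial_3f_*$ decreases through $\lambda_j$, so the local degree is $n$.

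To obtain a harmonic function, evaluate $A$ and $B$ at $w=x_1$ and set
\[
f^\tau=\sum_{k\ge0}(-\partial_1^2-\tau^2\partial_3^2)^k\Big(\frac{x_2^{2k}}{(2k)!}B+\frac{x_2^{2k+1}}{(2k+1)!}\frac Ab\Big).
\]
Then $f^0=f_*$. Each $f^\tau$ has degree $M+1$, and $\nabla f^\tau-\lambda_je$ vanishes to order $n$ at $je$. Hence \eqref{H} and the local degrees persist for small $\tau$. The polynomial $f(x)=f^\tau(x_1/\tau,x_2/\tau,x_3)$ is harmonic and has the same properties.
\end{proof}

We fix $M$ so large that harmonic polynomials of degree at most $M$ take arbitrary harmonic $n$-jets at the points $je$. Runge approximation shows that this is possible. Let $f_s(x)=s^{M+1}f(x/s)$, and let $f_0$ be the leading homogeneous part of $f$. Our space $X=X_s$ is the family with periods
\begin{equation}\label{zeta}
\zeta=\ep\big(\varpi\nabla f_s+s^M\sigma e\big).
\end{equation}
We write $K_x$ for the fibre over $x$. The tips lie over $x_j=jse$, and parts (a)--(c) of the theorem follow from Lemma \ref{Lf}. Let $r$ be the distance to the nearest tip, and put $\U_R=\{|x|<R,\ |y|<R\}$.

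Outside $|x|=9$ we give up harmonicity. We first interpolate from $f_s$ to $f_0$. We then replace the radial factor $|x|^{M+1}$ of $f_0$ by a function with positive derivative that is eventually linear. For small $s$ this creates no new tips.

Define
\[
\ell(x)^2=\min_{\alpha\ \rm charged}|\alpha(\zeta(x))|,\qquad d_x=\min_j|x-x_j|,\qquad \eta=\ell/d_x .
\]
Then $|\nabla^k\zeta|\lesssim\ell^2d_x^{-k}$ for $k\geq1$. Because $n\ge3$,
\begin{equation}\label{eta}
\eta\lesssim\ep^{1/2}\min(1,d_x)^{1/2}.
\end{equation}
So the fibres vary slowly everywhere, uniformly in $s$.

Constants will be chosen in the following order: a large exponent $p$, with $\delta=1/p$; a large $\Lambda$; a large $L$; a small $\ep$. We write $o(1)$ for what can be made arbitrarily small in this way, uniformly in $s$. Exponents called $c$ or $C$ are positive and independent of $p$.

\subsection{Engineering a Closed $G_2$-Structure}\label{closed}

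\subsubsection{Harmonic forms on the fibres}

Each fibre has at most two scales $\ell_1\ll\ell_2$ among the numbers $|\alpha(\zeta)|^{1/2}$. Near $x_j$ the small roots are those that vanish there. For $|x|\gg s$ they are the neutral ones. Let $\h_1\subset\h$ be spanned by the projections of the small roots, and let $\h_2$ be its orthogonal complement. Elsewhere there is one scale and one summand.

\begin{lemma}\label{Lb}
For $b\in\h_i$, $\ |\beta_b|\lesssim|b|\,\ell_i^{-2}\min\{(\ell_i/\rho)^{\delta},(\ell_i/\rho)^{4-\delta}\}$.
\end{lemma}

\begin{proof}
On a fixed fibre $\beta_b=O(\rho^{-4})$, so the ratio of the two sides attains a maximum. If the maxima were unbounded, we could divide by them and rescale at the points where they occur. By (K) we would get a nonzero closed anti-self-dual form that is $O(\rho^{\delta-4})$ at collapsed points and $O(\rho^{-\delta})$ at infinity.

Its periods vanish. Indeed, $b$ is orthogonal to the roots of smaller scale and lies in the span of those of scale at most $\ell_i$, while at the scale $\ell_i$ we have divided by a large number. Closed anti-self-dual forms on $\R^4\setminus0$ have no homogeneity strictly between $-4$ and $0$. So the limit is an exact $L^2$ harmonic form, and is zero.
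\end{proof}

\subsubsection{The three-form}

Following \cite{AW}, omit the circle belonging to $\varpi$ from the hyper-K\"ahler quotient. This leaves a hyper-K\"ahler eight-manifold with a triholomorphic circle action. Let $t$ be its moment map, $\theta$ its connection form, and $V^{-1}$ the squared length of its generator. For cyclic $(ijk)$ the K\"ahler forms are
\[
\hat\omega_i=\theta\wedge dt_i+V\,dt_j\wedge dt_k+\omega_i ,
\]
as in \cite{LM} for the Eguchi--Hanson space. The space $X$ is the quotient of $\{t=\ep\nabla f_s(x)\}$ by the circle. On this locus $\sum dx_i\wedge dt_i=0$, so the closed form
\begin{equation}\label{phi}
\varphi=dx_{123}-\sum dx_i\wedge\hat\omega_i
=\big(1-V\sigma_2(\ep\,\mathrm{Hess}f_s)\big)dx_{123}-\sum dx_i\wedge\omega_i
\end{equation}
descends to $X$. Here $\sigma_2$ is the second elementary symmetric function. This has the form of Donaldson's adiabatic ansatz \cite{Don}; compare \cite{Bar}. We write $\Theta(\varphi)$ for the dual four-form.

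The equation $d\hat\omega_i=0$ says
\begin{equation}\label{str}
d\omega_i=-d\theta\wedge dt_i-dV\wedge dt_j\wedge dt_k .
\end{equation}
We separate \eqref{str} by the number of factors $dt$. The part with one factor says that the horizontal lift of $\partial/\partial t_j$ changes $\omega_i$ at the rate $\delta_{ij}\beta_\varpi$, with $\beta_\varpi=-d\theta|_K$. The part with two factors says that the curvature of the horizontal distribution and the mixed part of $d\theta$ are complex structures applied to the fibre gradient $\nabla V$. Differentiating $\beta_\varpi\wedge\omega_i=0$ then shows that $\Delta_KV$ is a constant multiple of $|\beta_\varpi|^2$. The same statements hold, after polarization, for any directions in $\h$.

The function $V$ tends to zero at infinity. It is bounded at orbifold points other than tips, because the stabilizers there are killed by $\varpi$ \cite{Kr}. Lemma \ref{Lb} and the Green's function bounds give
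\begin{equation}\label{V}
|\beta_\varpi|\lesssim(\ell+\rho)^{\delta-2}\rho^{-\delta},\qquad
V+(\ell+\rho)|\nabla V|\lesssim(\ell+\rho)^{-2}.
\end{equation}
Elliptic regularity at the scale $\rho$, applied to these equations and their $t$-derivatives, controls higher derivatives in orbifold charts. In particular $\varphi$ is a smooth orbifold $G_2$-structure away from the tips.

By \eqref{V}, horizontal transport over a distance $O(\rho)$ identifies $\varphi$ with the product structure on $\R^3\times K_x$, up to an error $O(\ep^{1/2})$ in the scale-invariant $C^1$ norm. Pointwise,
\begin{equation}\label{tor}
|d\Theta(\varphi)|\lesssim\eta/\rho .
\end{equation}
Finally, \eqref{str} gives $d(\frac12\omega_1^2)=-\sum d_KV\wedge dt_j\wedge dt_k\wedge\omega_i$. Therefore
\begin{equation}\label{psi}
\psi=\tfrac12\omega_1^2+\sum(V\,dt_j\wedge dt_k-dx_j\wedge dx_k)\wedge\omega_i
\end{equation}
differs from $\Theta(\varphi)$ by $O(\eta^2)$ in the same norm, and $d\psi$ is divisible by $dx_{123}$.

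\subsubsection{Closed forms dual to the cycles}

We also need closed two-forms $F_b$ on $X$, linear in $b\in\h$, that approximate $\beta_b$. For $b\in\h_i$ the form $\beta_b$ is exact where $\rho\gg\ell_i$ and where $\rho\ll\ell_i$. We cut off its primitives in the necks $\rho\approx\Lambda\ell_i$ and $\rho\approx\ell_i/\Lambda$. If $\ell_2<\Lambda^3\ell_1$ we treat the two scales as one.

Extend the result by horizontal transport over a base ball of radius $(\ell_iR_i)^{1/2}$, where $R_i$ is the distance over which $\ell_i$ changes by a bounded factor. On overlaps these forms differ by exact forms with compact support in the fibres. Since $H^0_c$ and $H^1_c$ of the supporting regions vanish, the collating formula \cite{BT} joins them into a closed form $F_b$. The joining terms have relative size $O_\Lambda((\ell_i/R_i)^{1/2})$ for each base direction they contain.

Thus $F_b$ has periods $\alpha(b)$, and for $b\in\h_i$ it is supported where $|\log(\rho/\ell_i)|\lesssim\log\Lambda$. By Lemma \ref{Lb},
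\begin{equation}\label{F}
\|\rho^k(F_b-\beta_b)\|_{L^p(K_x)}=o(1)|b|\ell_i^{k-2+4/p},\quad
\|\rho^{-k}(F_b-\beta_b)\|_{L^{p'}(K_x)}=o(1)|b|\ell_i^{2-k-4/p}
\end{equation}
for $k=0,1$, and likewise with one derivative $\rho\nabla$.

For an $\h$-valued form $a$ on $\R^3$ we write $a\wedge F$ for the corresponding form on $X$. We put $I(u)=-\int_Ku\wedge F$, which is an $\h$-valued form on $\R^3$. Then $I$ commutes with $d$, and $I(a\wedge F)=a$. Regarding $\zeta$ as a one-form, we have
\begin{equation}\label{per}
I(\varphi)=-\zeta,\qquad I(\Theta(\varphi))=-{*\zeta}+\sum_iO_\Lambda(\ell_i^3/R_i),
\end{equation}
where the $i$-th error lies in $\h_i$. The form $*\zeta$ is closed wherever $f_s$ is harmonic.

\section{Removing the Torsion}\label{tors}

Fix $R\le5$. We will solve an equation on all of $X$, allowing sources outside $\U_R$.

Let $r_0=1$ if $s=0$, and $r_0=\ep s^M$ if $s>0$. For forms on $X$ put
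\[
W=\min(1,r/r_0)^{1/4}(1+r)^{-11/4},\qquad
\|\chi\|=\Big\|\frac{|\chi|+\rho|\nabla\chi|}W\Big\|_{L^p},\qquad
\|E\|'=\Big\|\frac{\rho E}W\Big\|_{L^p}.
\]
We have $\rho^2\gtrsim\ep s^{M-n}\min(r,s)^n$ if $s>0$, and $\rho^2\gtrsim\ep\min(r,1)^M$ if $s=0$. For large $p$, Sobolev embedding at the scale $\rho$ therefore gives
\begin{equation}\label{sup}
|\chi|\le N\|\chi\|\min(1,r/r_0)^{1/8},\qquad
N=(\ep s)^{-C/p}\quad(N=\ep^{-C/p}\text{ if }s=0).
\end{equation}

For $\h$-valued forms on the base put
\[
\|k\|_\h=\max_\alpha\|w_\alpha\,\alpha(k)\|_{L^p(|x|<R+1)},\qquad
w_\alpha=|\alpha(\zeta)|^{2/p-1}\min(1,|x-x_\alpha|/r_0)^{-1/4}.
\]
Here $x_\alpha$ is the zero of $\alpha(\zeta)$, and the last factor is omitted for neutral roots. This norm is comparable to the $L^p$ norm of $k\wedge F/W$ over the same ball. For closed five-forms we use
\[
\|E\|_Y=\|E\|'+\inf\{\|k\|_\h:\ I(E)=dk\text{ on }|x|<R+1\}.
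\]
By H\"older's inequality $\|I(S)\|_\h\lesssim\|S\|$, and so $\|dS\|_Y\lesssim\|S\|$.

We use Joyce's gauge terms \cite[\S10.3]{Joy}. The derivative of $\Theta$ at $\varphi$ is $D\Theta=*(\frac43\pi_1+\pi_7-\pi_{27})$. Hence there are a function $\gamma(\chi)$ and a one-form $\xi(\chi)$, linear and algebraic in $\chi$, with
\begin{equation}\label{gauge}
D\Theta(\chi)+\gamma(\chi)\Theta(\varphi)+\xi(\chi)\wedge\varphi=-{*\chi}.
\end{equation}

\subsection{Inverting the Linearization Modulo the Cycles}

\subsubsection{Products}

Let $D=d+d^*$. On $\R^3\times K_x$ let $\Pi$ be the fibrewise projection onto $L^2$ harmonic forms.

\begin{lemma}\label{Lp}
On $\R^3\times K_x$, with $W=1$, the operator $D$ is an isomorphism from $(\ker\Pi,\|\cdot\|)$ to $(\ker\Pi,\|\cdot\|')$. Its inverse is bounded uniformly in $x$, $s$ and $\ep$.
\end{lemma}

\begin{proof}
We first claim that for $\delta<\mu\le1$ and $\Pi\chi=0$,
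\begin{equation}\label{inf}
\sup\rho^\mu|\chi|\lesssim\sup\rho^{\mu+1}|D\chi|
\end{equation}
whenever the left side is finite. If not, rescaling and (K) give a nonzero solution of $D\chi=0$ on a limit $\R^3\times K$, with $|\chi|\lesssim\rho^{-\mu}$. The singularities have codimension four and $\mu<3$, so they are removable and $\chi$ is bounded. By Lemma \ref{Lb} the condition $\Pi\chi=0$ passes to the limit.

A bounded harmonic form on $\R^3\times K$ is independent of $\R^3$ \cite[Lemma A.1]{Wal}. Since $K$ is hyper-K\"ahler, the maximum principle kills all of its components except the anti-self-dual two-forms on $K$. These are closed and decaying, hence in $L^2$, hence zero. This proves \eqref{inf}.

Let $E$ have compact support. After removing the low frequencies in $\R^3$, we can solve $D\chi=(1-\Pi)E$ in $L^2$ by Fourier transform. Estimate \eqref{inf} allows us to restore those frequencies. So the symmetric operator $\mathcal G=D^{-1}(1-\Pi)$ obeys $\|\rho^\mu\mathcal GE\|_\infty\lesssim\|\rho^{\mu+1}E\|_\infty$. The dual of the case $\mu=1$ is $\|\rho^{-2}\mathcal GE\|_1\lesssim\|\rho^{-1}E\|_1$. Interpolating this with the case $\mu=2/(p-1)$ gives $\|\mathcal GE\|_p\lesssim\|\rho E\|_p$. Local elliptic estimates control $\rho\nabla\mathcal GE$, and injectivity follows from the Liouville argument above.
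\end{proof}

\subsubsection{Cones}

Consider next a flat cone $\R^3\times\C^2/\Gamma$, with $\rho=|y|$ and the weight $W$. Split $E$ into dyadic pieces in $r$, and apply $D^{-1}$ to each. The result obeys the unweighted estimate just proved. It is $O(r^{-6})$ at infinity, and a constant plus $O(r)$ at the vertex. Since $7/p<1/4<1$ and $11/4+7/p<6$, the pieces sum geometrically once these constants are removed. Thus there is a unique solution of
\begin{equation}\label{cone}
D(\chi+\tilde\cc)=E,\qquad\text{with}\quad\|\chi\|+\|\cc\|\lesssim\|E\|',\quad\|\cc\|:=r_0^{7/p}|\cc|.
\end{equation}
Here $\cc$ is a constant $\Gamma$-invariant form of odd degree. The form $\tilde\cc$ is a fixed closed extension, equal to $\cc$ near the vertex and supported in $r\le r_0$.

A constant three-form is an infinitesimal linear change of coordinates. So in degree three we take $\tilde\cc=\mathcal L_v\varphi$, with $v$ a cut-off linear vector field. Then $D\Theta(\tilde\cc)=\mathcal L_v\Theta$ is closed, and by \eqref{gauge} the form $-d{*\tilde\cc}$ equals
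\[
e(\cc)=d\big(\gamma_\cc\Theta(\varphi)+\xi_\cc\wedge\varphi\big),\qquad
\gamma_\cc=\gamma(\tilde\cc),\quad\xi_\cc=\xi(\tilde\cc).
\]

We carry this to each tip of $X$ by a fibre-preserving map onto the tangent cone that crushes the small cycles. In degree three we pull back $\gamma_\cc$ and $\xi_\cc$, and keep the formula for $e(\cc)$. In other degrees we pull back $-d{*\tilde\cc}$ itself. In all cases $e(\cc)$ is closed.

Near the tip, $\gamma_\cc$ is constant and $\xi_\cc$ is a constant one-form on the base. So by \eqref{per}, $I(\gamma_\cc\Theta+\xi_\cc\wedge\varphi)$ is there a closed form plus a decaying error. Subtracting a closed cut-off of that closed form, and using \eqref{tor}, gives $\|e(\cc)\|_Y\lesssim\|\cc\|$ in degree three.

\subsubsection{Patching}

\begin{lemma}\label{Lm}
Let $E$ be a closed five-form on $X$ with $\|E\|'<\infty$. There are a closed three-form $\chi$, constants $\cc$ of degree three, and an $\h$-valued three-form $\nu$ on $\R^3$, all linear in $E$, with
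\[
-d{*\chi}+e(\cc)-\nu\wedge F=E,\qquad\|\chi\|+\|\cc\|+\|\nu\wedge F\|'\lesssim\|E\|'.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the orthogonal projection onto $\ker I$. It acts fibre by fibre, and its kernel consists of the forms $*(\nu\wedge F)$. By \eqref{F} it is bounded in both norms and differs from $1-\Pi$ by $o(1)$. Allow constants of all odd degrees for now. Write $e^*(\cc)=\pm{*e(\cc)}$, with signs such that $e^*(\cc)=D\tilde\cc$ on the cone. We claim that
\[
(\chi,\cc)\longmapsto\mathcal P\big(D\chi+e^*(\cc)\big),
\]
from odd forms in $\ker I$ to even forms in $\ker I$, has a uniformly bounded inverse.

Cover $X$ by three kinds of patches:
\begin{itemize}
\item for each tip, the set $r<e^{20L}r_0$, $\rho>e^{-20L}r$;
\item the set $r>e^{-20L}$, $\rho>e^{-20L}r$, which is merged with the first when $s=0$;
\item for what remains when $20L$ is replaced by $10L$, the sets on which $|\log\rho-jL|<L$ and $x$ lies in a cube of side $e^{(j+2)L}$, for $j\in\mathbb Z$.
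\end{itemize}
This cover has bounded overlap. It carries cutoffs $\kappa$ with $\sum\kappa^2=1$ and $\rho|\nabla\kappa|\lesssim1/L$. For small $\ep$, the first two kinds are $o(1)$-close to flat cones and miss the support of $F$. The third kind are $o(1)$-close to products, and $W$ is comparable to a constant on each.

Apply \eqref{cone} or Lemma \ref{Lp} to each piece $\kappa E$, multiply by $\kappa$, sum, and apply $\mathcal P$. Four errors arise.
\begin{itemize}
\item The commutators $[D,\kappa]$ contribute $O(1/L)$.
\item The commutators $[\mathcal P,\kappa]$ contribute $O(L^{-1}\log\Lambda)$, because $\kappa$ is nearly constant on the support of each $F_b$, $b\in\h_i$, in a fibre.
\item The differences between $D,\mathcal P$ and their models contribute $o(1)$.
\item The part of $e^*(\cc)$ outside the first patch lies in a thin tube, and contributes $o(1)$.
\end{itemize}
A Neumann series gives a right inverse. Applying the model estimates to each $\kappa\chi$ gives injectivity, with the same four errors. This proves the claim.

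We can therefore solve $D\chi+e^*(\cc)=\pm{*(E+\nu\wedge F)}$ with $I(\chi)=0$. Take the $L^2$ product with $d\chi$. The forms $d^*\chi$, $e^*(\cc)$ and $*E$ are coclosed, and $I(d\chi)=0$. Integration by parts is allowed because $\chi/\rho\in L^2$; this is where $11/4>5/2$ is used. Hence $d\chi=0$. The equation now splits by degree, and injectivity removes all parts of $(\chi,\cc)$ except those of degree three.
\end{proof}

\subsection{Inverting the Linearization on the Cycles}

It remains to remove $\nu$ over $|x|<R$. For $s>0$ we must let the leading term of $f_s$ at each tip change. Let $h=\sum\kappa_jh_j$, where $h_j$ is a harmonic polynomial in $x-x_j$, homogeneous of degree $n+1$, and $\kappa_j$ is a cutoff at $|x-x_j|\approx r_0$. Let $\|h\|$ be $\|\varpi\,dh\|_\h$ computed without the factors containing $r_0$. For $s=0$ put $h=0$.

\begin{lemma}\label{L3}
Given an $\h$-valued two-form $k$ supported in $|x|<R+1$, there are an $\h$-valued function $u$ and an $h$, linear in $k$, with $d{*d}(u+\varpi h)=dk$ on that ball and $\|du\|_\h+\|h\|\lesssim\|k\|_\h$.
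\end{lemma}

\begin{proof}
We use the Calder\'on--Zygmund estimate with power weights. Suppose $i-1<a-3/p<i$. Subtract from the Newtonian kernel its Taylor polynomial of degree $i$ at the origin. The resulting solution obeys $\||x|^{-a}du\|_p\lesssim\||x|^{-a}k\|_p$. For $s=0$ this proves the lemma, with $a=M(1-2/p)+1/4$ and $i=M+1$.

For $s>0$ there are three steps.

First, the neutral weights are constant, so we solve the components in $\varpi^\perp$ without weights. For the $\varpi$-component we use the weight $w_\infty=(\ep(s+|x|)^M)^{2/p-1}$, which is at most a constant times every $w_\alpha$. We take $i=M$ for the part of $k$ in $|x|>s$, and subtract nothing for the rest. This gives the required bounds outside the balls $|x-x_j|<s/3$.

Second, let $\alpha$ vanish at $x_j$. On the ball around $x_j$, solve the $\alpha$-component of the equation with $a=n(1-2/p)$ and $i=n$. The solution differs from $\alpha(u)$ by a harmonic function of controlled size. By the choice of $M$, we can subtract from $u$ a harmonic polynomial of degree at most $M$, times $\varpi$, so that all these differences have zero $n$-jet. By scaling, the gradient of this polynomial is uniformly bounded in the weight $w_\infty$, because $M-1<M(1-2/p)-3/p$.

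Third, repeat the comparison on $|x-x_j|<2r_0$, with $a=n(1-2/p)+1/4$ and $i=n+1$. The harmonic difference now begins in degree $n+1$. Its leading term defines $\alpha(\varpi)h_j$, and we subtract $\varpi h$ from $u$.
\end{proof}

Put $E_h=(\varpi\,d{*dh})\wedge F$. We can now solve
\begin{equation}\label{lin}
-d{*\chi}+e(\cc)+E_h-\nu\wedge F=E,\qquad d\chi=0,\qquad\nu=0\text{ on }|x|<R,
\end{equation}
with $\|\chi\|+\|\cc\|+\|h\|+\|\nu\wedge F\|'\lesssim\|E\|_Y$.

To do so, start from Lemma \ref{Lm} and apply $I$. This shows that $\nu=dk$ on $|x|<R+1$, with $\|k\|_\h\lesssim\|E\|_Y$. Apply Lemma \ref{L3} to $-k$, cutting off $k$ and then $u$ between $|x|=R$ and $R+1$. Add $du\wedge F$ to $\chi$. Its derivative is controlled by local estimates for $\alpha(u)$ at the scale $|\alpha(\zeta)|^{1/2}$. Since $\beta_b$ is anti-self-dual, \eqref{F} gives
\[
*(du\wedge F)=-({*du})\wedge F+S,\qquad\|S\|=o(1)\|E\|_Y.
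\]
So \eqref{lin} holds up to $dS$, and a Neumann series removes this error.

\subsection{The Nonlinear Equation}

For a closed $G_2$-structure, $d\Theta$ has no component in $\Lambda^5_7$. The source outside $\U_R$ must respect this, which requires one more lemma.

\begin{lemma}\label{Lk}
Let $\mathcal J$ be a section of $\Lambda^5_7$ that vanishes on $\U_R$. There is a four-form $T$, linear in $\mathcal J$ and vanishing on $\U_R$, with $\pi_7dT=\mathcal J$ and $\|T\|\lesssim\|\mathcal J\|'$.
\end{lemma}

\begin{proof}
Take $T$ in $\Lambda^4_1\oplus\Lambda^4_{27}$, which we identify with symmetric tensors. The adjoint of $\pi_7d$ is then $v\mapsto\mathcal L_vg$, so we have to solve $\mathrm{div}\,T=\mathcal J$. On a Euclidean Lipschitz domain this can be done in $W^{1,p}_0$, once the total force and torque of $\mathcal J$ have been moved to a chosen ball \cite{Bog}. The same holds for nearby metrics by perturbation.

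Fix a large $Q$. Split $\mathcal J$ into pieces on cells of size $\rho$. Move each piece, within the complement of $\U_R$, to a nearby cell on which $\rho$ is $Q$ times larger, and repeat. Where $X$ is close to a flat cone, conservation of force and torque multiplies the amplitude $\rho|\mathcal J|$ by $O(Q^{-6})$. Along each chain only boundedly many steps are not of this kind, namely those near $\ell_1$ and $\ell_2$. Each of them costs a bounded factor, because the geometries involved form a compact family and a Killing field that vanishes on a ball is zero.

After $k$ steps a cell has received pieces from $O(Q^{3k})$ cells, and $W$ has dropped by at most $O(Q^{11k/4})$. So the remaining source has norm $O(C^kQ^{-(1/4-4/p)k})\|\mathcal J\|'$. For large $Q$ the series for $T$ converges.
\end{proof}

\begin{lemma}\label{Ln}
There is a $\delta_0>0$, independent of small $\ep$ and $s$, with the following property. Let $\varphi'$ be closed, with $|\varphi'-\varphi|+\rho|\nabla(\varphi'-\varphi)|\le\delta_0$. Assume $\varphi'=\varphi$ for $r<s^{1/2}$, and everywhere if $s=0$. Suppose that $d\Theta(\varphi')$ agrees on $\U_R$ with a closed form $E$ satisfying $N\|E\|_Y\le\delta_0$. Then there is a closed $\Phi$, smooth and torsion-free on $\U_R$ away from the tips, with $|\Phi-\varphi'|\lesssim N\|E\|_Y$.
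\end{lemma}

\begin{proof}
Let $\varphi_h$ be the form \eqref{phi} for the periods $\zeta-\varpi\,dh$, pulled back to $X$ by horizontal transport in $t$. It depends smoothly on $h$, and $|\varphi_h-\varphi|\lesssim N\|h\|$. Put
\[
\varphi'_h=\varphi'+\varphi_h-\varphi,\qquad
E(h)=E+d\big(\kappa\,(\Theta(\varphi'_h)-\Theta(\varphi'))\big),
\]
where $\kappa$ is a cutoff equal to $1$ on $\U_{R+1}$. Apply \eqref{tor} and \eqref{per} to $\varphi_h$. Since $\eta\lesssim r_0^{1/2}$ on the support of $h$, the map $h\mapsto E(h)-E-E_h$ has Lipschitz constant $O_\Lambda(Nr_0^{1/2})=o(1)$ in the norm $Y$.

The unknowns are $\chi,\cc,h,\nu$ as in \eqref{lin}, and $T$ as in Lemma \ref{Lk}. Set
\begin{gather*}
\Phi=\varphi'_h+\chi,\qquad\gamma=\gamma(\chi)+\gamma_\cc,\qquad\xi=\xi(\chi)+\xi_\cc,\\
Z=d\Theta(\varphi'_h)-E(h)+\nu\wedge F+dT.
\end{gather*}
The form $Z$ is closed and vanishes on $\U_R$. We solve
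\begin{equation}\label{non}
d\big[(1+\gamma)\Theta(\Phi)+\xi\wedge\Phi\big]=Z,\qquad\pi_7^\Phi Z=0 .
\end{equation}

By \eqref{gauge}, the first equation is \eqref{lin} with source $-E+dT$, plus three remainders. One is $E(h)-E-E_h$. Another is the change in $e(\cc)$ when $\varphi$ is replaced by $\varphi_h$, of norm $O(N\|h\|\|\cc\|)$. The third is $dS$, where $S$ is algebraic in $\chi$ and
\[
\|S\|\lesssim\big(\delta_0+N(\|\chi\|+\|\cc\|+\|h\|)\big)\|\chi\|.
\]

For the second equation, note that $d\Theta(\varphi'_h)$ has no $\Lambda^5_7$ part with respect to $\varphi'_h$, and $\nu\wedge\beta$ has none with respect to $\varphi$. So it takes the form $\pi_7dT=\mathcal J$, where $\mathcal J$ vanishes on $\U_R$. The source $\mathcal J$ is a term of size $O(\|E\|')$ plus a remainder in the unknowns.

On a ball of radius a fixed multiple of $\|E\|_Y$, all the remainders have Lipschitz constant $o(1)+O(\delta_0)$. The linear system is triangular, with a uniformly bounded right inverse. The contraction principle therefore solves \eqref{non}.

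We now show that the gauge terms vanish. Use the metric of $\Phi$. The closed form $d\Theta(\Phi)-Z$ has no $\Lambda^5_7$ part, so it equals $\tau\wedge\Phi$ with $\tau\in\Lambda^2_{14}$. The first equation of \eqref{non} becomes
\begin{equation}\label{bi}
(1+\gamma)\,\tau\wedge\Phi+d\xi\wedge\Phi+d\gamma\wedge\Theta(\Phi)+\gamma Z=0 .
\end{equation}
All terms are in $L^2$. The form $Z$ has $L^7$ norm $O(\delta_0)$ on every cell of size $\rho$. The Sobolev and Hardy inequalities thus give $\|\gamma Z\|_2\lesssim\delta_0\|d\gamma\|_2$.

Wedge \eqref{bi} with $\tau$ and integrate. The second term drops out because $\tau\wedge\Phi$ is closed, and the third because $\tau\wedge\Theta(\Phi)=0$. Hence $\|\tau\|_2\lesssim\delta_0\|d\gamma\|_2$. The $\Lambda^5_{14}$ part of \eqref{bi} gives the same bound for $\pi_{14}d\xi$. The identity $\int d\xi\wedge d\xi\wedge\Phi=0$ extends it to $\pi_7d\xi$. The $\Lambda^5_7$ part of \eqref{bi} now reads $\|d\gamma\|_2\lesssim\delta_0\|d\gamma\|_2$. So $d\gamma=0$ and $\tau=0$, and $d\Theta(\Phi)=Z$ vanishes on $\U_R$.

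There, $d\chi=0$ and \eqref{non} form a quasilinear elliptic system with smooth coefficients. Hence $\Phi$ is smooth in orbifold charts.
\end{proof}

\section{Unfolding through Torsion-Free Structures}\label{unf}

\subsection{The Unified Geometry}

Take $s=0$, $R=5$ and $\varphi'=\varphi$. By \eqref{psi},
\[
d\Theta(\varphi)=d(\Theta(\varphi)-\psi)+dx_{123}\wedge b,
\]
with $b$ closed on the fibres. We cut this off between $\U_6$ and $\U_7$ while keeping it closed. In the first term we cut off $\Theta(\varphi)-\psi$. In the second we multiply by a function of $x$, and cut off a fibrewise primitive of $b$ on the shell $6<|y|<7$.

By \eqref{eta}, \eqref{tor} and \eqref{per}, the resulting form has $\|E\|_Y=O_\Lambda(\ep^{1/2})$. For large $p$ and small $\ep$, Lemma \ref{Ln} gives $\Phi_0=\varphi+\chi_0$ on $\U_5$. By \eqref{sup} and interior estimates,
\begin{equation}\label{chi0}
\rho^k|\nabla^k\chi_0|\lesssim\ep^cr^{1/8}\qquad\text{on }\U_4 .
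\end{equation}

This step used only that $f_0$ is harmonic and homogeneous of degree at least four, with $\nabla f_0\ne0$ off the origin. It applies to the zonal harmonic of degree four, whose gradient has degree one. That gradient is homotopic to $|x|^2x$ through homogeneous maps with no other zeros, so $X_0$ is then homeomorphic to the cone of \cite{AW}. Thus \emph{each of those spaces, of type A, D or E, carries a torsion-free $G_2$-structure near its apex}, although not a conical one.

\subsection{The Unfolded Geometry}

Now fix $\ep$ and let $s\to0$. Write $\varphi_s$ for the form \eqref{phi} on $X_s$. Its torsion does not tend to zero, whereas $N$ grows like $s^{-C/p}$. We therefore build $\Phi_0$ into the approximate solution, so that the error becomes $O(s^c)$.

\subsubsection{Transplanting the unified solution}

Let $\ell'=(\ep s^M)^{1/2}$ be the size of the neutral cycles. For $|x|\gtrsim s^{1/2}$ we have $\ell'/\ell\lesssim s^c$. On $r\ge s^{1/2}$, transport horizontally from the periods \eqref{zeta} to their values at $s=0$, and crush the neutral cycles radially onto the singular locus. This defines a fibre-preserving map $\Xi$ into $X_0$, which is a diffeomorphism where $\rho\gg\ell'$. Integrating Lemma \ref{Lb} and the polarized form of \eqref{str} along the transport gives
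\begin{equation}\label{Xi}
\varphi_s-\Xi^*\varphi_0=O\big((\ell'/\rho)^2+s^c\big).
\end{equation}
Here and below, estimates include derivatives at the scale $\rho$.

The flow $(x,y)\mapsto(\lambda x,\lambda^{M/2}y)$ contracts $\U_4\subset X_0$ to its tip. So by \eqref{chi0}, $\chi_0$ has a primitive of size $O(\ep^cr^{9/8})$. De Rham's regularization makes this primitive smooth at the scale $\rho$. We cut it off between $r=s^{1/2}$ and $2s^{1/2}$, and between $\U_3$ and $\U_4$, and call its differential $\chi_0'$. The form $\varphi_s+\Xi^*\chi_0'$ is closed. It is not yet accurate enough near the neutral cycles.

\subsubsection{Adapting the neutral cycles}

Consider one component of the singular locus of $X_0$ on which neutral cycles appear, and use $x$ as its coordinate. The structure $\Phi_0$ induces on it a metric that is Euclidean up to $O(\ep^cr^{1/8})$. By \eqref{chi0} this remains true, with smaller exponents, in a scale-invariant H\"older norm of small fixed order. Weighted Schauder estimates then give a function $\hat z$, harmonic for this metric, with $d\hat z=dx_3+O(\ep^cr^c)$. Its higher derivatives are controlled at the scale $\ell$.

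At the point over $x$, $\Phi_0$ is invariant under the local orbifold group. It is therefore the pullback of the flat structure by an equivariant block-diagonal map $(A_3,A_4)$ of $\R^3\oplus\R^4$. We choose this map near the identity, as a smooth function of the value of $\Phi_0$. Put $e^i=A_3^*dx_i$, and write $d\hat z=\sum\hat e_ie^i$.

Let $\tilde\omega_i$ be the K\"ahler forms for the periods $\ep(\varpi\nabla f_s+s^M\sigma\hat e)$. Pull them back to $K_x$ by horizontal transport, composed with a diffeomorphism that is the identity near the neutral cycles and equals $A_4$ for $\rho\gg\ell'$. For fixed $x$,
\[
\varphi^x=e^{123}-\sum e^i\wedge\tilde\omega_i
\]
is exactly torsion-free. We use it on the region $\rho\le\ell's^{-c}$, with $c$ small. There it agrees with $\Xi^*\Phi_0$ up to the error in \eqref{Xi}. Over a neutral root $\alpha$, the periods of $\varphi^x$ and $\Theta(\varphi^x)$ are
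\[
-\ep s^M\alpha(\sigma)\,d\hat z\qquad\text{and}\qquad-\ep s^M\alpha(\sigma)\,{\hat*d\hat z},
\]
where $\hat*$ belongs to the induced metric. Both are closed, which is the reason for choosing $\hat z$ harmonic. We set
\begin{align*}
\varphi'&=\varphi_s+\Xi^*\chi_0'-\ep s^Md(\hat z-x_3)\wedge F_\sigma+d(\kappa a),\\
\psi'&=\Xi^*\Theta(\Phi_0)-\ep s^M({\hat*d\hat z})\wedge F_\sigma+d(\kappa a'),
\end{align*}
doing this separately on each component. Here $\kappa$ cuts off at $\rho\approx\ell's^{-c}$, and $a,a'$ are defined as follows.

Freeze $x$, and replace $\chi_0$ and $\Theta(\Phi_0)$ by their values on the singular locus. Subtract the terms preceding $d(\kappa a)$ from $\varphi^x$, and those preceding $d(\kappa a')$ from $\Theta(\varphi^x)$. By \eqref{V} and \eqref{Xi}, each difference consists, up to $O(s^c)$, of constant base forms times closed two-forms and four-forms on the fibre. These have zero periods and size $O((\ell'/\rho)^2+s^c)$. Apply the Poincar\'e lemma on the core $\rho\lesssim\ell'$, and integrate radially outwards along the neck. This gives fibrewise primitives $a,a'$ of size
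\[
O\big(\ell'^{3/2}\rho^{-1/2}+s^c\rho\big).
\]
They depend smoothly on $x$ at the scale $\ell$. So their base derivatives and the terms containing $d\kappa$ are $O(s^c)$.

It follows that $\psi'$ is closed, and that
\begin{equation}\label{good}
\Theta(\varphi')-\psi'=O(s^c)\qquad\text{on }\U_3\cap\{r\ge2s^{1/2}\}.
\end{equation}
We extend $\varphi'$ to $X_s$ by cutting off $\hat z-x_3$ and $a$ where we cut off $\chi_0$. Every term of $\varphi'-\varphi_s$ is $O_\Lambda(\ep^cr^c)+O(s^c)$. So $\varphi'$ meets the first hypotheses of Lemma \ref{Ln}.

\subsubsection{The limit $s\to0$}

Take $R=1$. Let $E$ be $d\Theta(\varphi')$ on $\U_2$, continued by cutting off $\Theta(\varphi')-\psi'$ inside $\U_3$. For $r\lesssim s^{1/2}$, both $\eta/W$ and $\varphi'-\varphi_s$ are $O(s^c)$. With \eqref{tor} and \eqref{good} this gives $\|E\|'=O(s^c)$.

In the norm $\|\cdot\|_\h$, the form $I(\Theta(\varphi'))$ is within $O(s^c)$ of the closed form $-{*\zeta}$ for $|x|\le4s^{1/2}$. It is within $O(s^c)$ of the closed form $I(\psi')$ for $|x|\ge3s^{1/2}$. Interpolating between these two leaves a three-form supported on the annulus. Integrating it radially outwards gives a primitive of norm $O(s^c)$, since the weights $w_\alpha$ do not grow outwards. Hence $\|E\|_Y=O(s^c)$.

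The exponent $c$ is independent of $p$. So for large $p$ we have $N\|E\|_Y=O(s^{c-C/p})\to0$. Lemma \ref{Ln} gives $\Phi_s$ for all small $s$, with $\sup|\Phi_s-\varphi'|\to0$. By \eqref{Xi}, $\Phi_s-\Xi^*\Phi_0\to0$ over compact subsets of the smooth part of $X_0$. This proves (e).

Near a tip, $\Phi_s=\varphi_h+O(r^{1/8})$, and the vanishing cycles have size $o(r)$. This gives the finite distance and the tangent cones in (d). It also shows that the curvature is unbounded there.

Suppose the holonomy were smaller than $G_2$. A punctured neighbourhood of the tip has finite orbifold fundamental group: after removing one fibre, it is a bundle of ALE orbifolds over a simply connected base. So a finite cover would carry a parallel unit vector field $\nabla u$, with $u$ bounded and continuous at the tip. Since $u$ increases at unit rate along the flow, every flow line leaves the neighbourhood in at least one direction. Curvature is constant along flow lines, so it would be bounded. This contradiction completes the proof of the theorem.

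\subsection{Unfolding the $\mathbf5$, the $\mathbf{10}$ and $E_8$}

To read off the matter we use the standard physical rule \cite{AW,B3,PW}. The positive roots that vanish at a tip form a representation, and its net number of chiral multiplets is the local degree. Take $n=3$ and $H=SU_3\times SU_2$.

For $SU_6\to SU_5$, the tip of $X_0$ carries three copies of the $\mathbf5$. It unfolds into tips of types $SU_4$ and $SU_3$, which carry three copies of $(\mathbf3,\mathbf1)$ and of $(\mathbf1,\mathbf2)$.

For $SO_{10}\to SU_5$, the tip carries three copies of the $\mathbf{10}$. It unfolds into tips of types $SU_5$, $SU_4$ and $SU_2$, which carry three copies of $(\mathbf3,\mathbf2)$, $(\overline{\mathbf3},\mathbf1)$ and $(\mathbf1,\mathbf1)$.

For $E_8\to E_6\times SU_2$, the tip carries three copies of
\[
(\mathbf{27},\mathbf2)\oplus(\overline{\mathbf{27}},\mathbf1)\oplus(\mathbf1,\mathbf2).
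\]
Each $\mathbf{27}$ splits into eleven representations of $H$, so $X_s$ has $35$ tips. There are six families and three mirrors, and hence three net families.

\section{Discussion}

We have shown that unfolding can take place through genuine solutions of the $G_2$ equations, for every ADE type, with the gauge group breaking at the moment the tips separate. Three limits of the result should be kept in mind.

First, the metrics are local. They are defined on a fixed neighbourhood of all the tips, and we have not addressed completion or compactification. We proved convergence as $s\to0$, and have not studied the regularity of $\Phi_s$ in $s$ elsewhere.

Second, the tips have flat orbifold tangent cones. The theorem says nothing about the conical metrics proposed in \cite{AW}, which correspond to simple zeros. The count of chiral multiplets is a physical input and is not part of the proof.

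Third, our unfoldings have multiplicity at least three, whereas those of \cite{B} have multiplicity one. We reached multiplicity one only for the unified spaces. Sections \ref{tors} and \ref{unf} use nothing about $f$ beyond harmonicity, \eqref{H} and the size of $M$. A polynomial with these properties and local degree one would therefore give unfoldings of multiplicity one as well. We do not know whether one exists.

\end{document}
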